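\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\EB}{E^m_{\mathrm B}}
\newcommand{\EU}{E^m_{\mathrm U}}
\newcommand{\lk}{\sqcup_{k=1}^r S^{p_k}}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An integral splitting of the groups of links\\ of codimension $>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smooth links $\lk\to S^m$ with all $p_k<m-2$ form a finitely generated abelian group up to isotopy. Crowley, Ferry and Skopenkov computed its rank. We split the group itself, in all dimensions and without inverting any prime. Apart from the knot groups of the components, the summands are homotopy groups of spheres and members of two explicit families of groups built from iterated suspension maps. The multiplicities are expressed through Witt numbers. In a range, the latter summands are homotopy groups of Stiefel manifolds. For two components with $p_1\le p_2$ this range is $3p_1+p_2\le 3m-6$, whereas the Haefliger--Skopenkov formula needs $2p_1+2p_2\le 3m-6$. For every odd prime $\ell$ and every list of codimensions we also find the first dimension in which a Brunnian link has order $\ell$.
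\end{abstract}

\section{Introduction}

Fix integers $1\le p_1\le\dots\le p_r<m-2$. We write $E^m(\lk)$ for the group of smooth isotopy classes of smooth embeddings $\lk\to S^m$, added by connected sum of corresponding components. It is abelian and finitely generated \cite{Hae66C}. Its rank was found by Crowley, Ferry and Skopenkov \cite[Theorem~1.9]{CFS}, who left the torsion as an open problem \cite[\S3.3]{CFS}.

The question studied here is: \emph{what is the group itself}? Since it has unstable homotopy groups of spheres as summands, a general answer has to be of the kind that the Hilton--Milnor theorem gives for a wedge of spheres. That is, it should be a direct sum of standard groups, independent of $r$, with explicit multiplicities. Our main result, Theorem~\ref{main}, is such an answer. We deduce from it closed formulae (Section~\ref{s-formulae}) and a sharp result on torsion (Section~\ref{s-torsion}).

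\subsection{Background and the starting point}

Let $\EU$ be the subgroup of links with unknotted components. Let $\EB$ be the subgroup of \emph{Brunnian} links, those whose proper sublinks are all trivial.

\begin{theorem}[{\cite[\S\S2.4, 9.3]{Hae66C}}]\label{structure}
There are isomorphisms
\[
E^m(\lk)\cong \EU(\lk)\oplus\bigoplus_{k=1}^r E^m(S^{p_k}),\qquad
\EU(\lk)\cong\bigoplus_{S\subset\{1,\dots,r\},\ |S|\ge2}\EB(\sqcup_{k\in S}S^{p_k}).
\]
\end{theorem}

Haefliger identified the knot groups $E^m(S^{p_k})$ with triad homotopy groups \cite{Hae66A}, and $\EU$ with the group of piecewise linear links \cite[\S2.6]{Hae66C}. So our concern is $\EB$ for $r\ge2$. One case is elementary.

\begin{lemma}\label{low}
Let $r\ge2$ and $p_1\le2$. Then $\EB(\lk)$ is $\Z$ if $r=2$ and $(p_1,p_2)=(2,m-3)$, and is $0$ otherwise.
\end{lemma}

In general, Haefliger's exact sequence \cite[Theorem~1.3]{Hae66C} presents the group of links as an extension of a kernel by a cokernel. The maps in question have the form $(u_k)\mapsto\sum_k[u_k,\iota_k]$ and act between homotopy groups of a wedge of spheres. The rank formula of \cite{CFS} rests on the observation that these maps are rationally onto. Integrally they are not onto \cite[\S3.3]{CFS}, so the kernel, the cokernel and the extension all have to be found.

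We treat the three together. The group of links is the fundamental group of the homotopy fibre of a single map of loop spaces (Lemma~\ref{fibre}). After adding suitable free factors, this fibre splits into small pieces.

\subsection{A splitting of the group of links}

Throughout the paper
\[
a_k=m-p_k-2,\qquad p=p_1,\qquad a=a_1,\qquad K=\{k: p_k>p\}.
\]
Thus $a=a_1\ge\dots\ge a_r\ge1$ and $p+a=m-2$. We write $\Fib$ for the homotopy fibre and $\iota$ for the identity class of a sphere. Let $\Sigma^b\colon\Omega^iS^n\to\Omega^{i+b}S^{n+b}$ be the suspension, and let $H_j\colon\Omega S^{g+1}\to\Omega S^{jg+1}$ be the James--Hopf map, with $H_1=\mathrm{id}$. Looped maps keep their names.

\emph{The groups $A_n$.} For $n>a$ put
\[
Y_n=S^{n-a+1}\times Y_n',\qquad
Y'_n=\begin{cases}S^{2n-a+1},& n\text{ even},\\ S^{2n-a+1}\times S^{3n-a+1},& n\text{ odd}.\end{cases}
\]
Let $\phi_n\colon Y_n\to\Omega^aS^{n+1}$ be the loop product of the adjoints of $\iota$, $[\iota,\iota]$ and, for odd $n$, $[\iota,[\iota,\iota]]$. Define
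\[
A_n=\pi_p(\Fib\phi_n).
\]

\emph{The groups $B_{g,b}$.} These are needed only if the components have different dimensions. Let $1\le b<a\le g$ and $g+b\le m-2$. Put $n_j=jg+b$, and let $j$ run over the positive integers with $n_j\le m-2$. Define
\begin{gather*}
\psi_{g,b}\colon\ \Omega^{a-b+1}S^{g+1}\times\Omega Y'_{n_1}\times\prod_{j\ge2}\Omega Y_{n_j}\longrightarrow\prod_{j\ge1}\Omega^{a+1}S^{n_j+1},\\
\psi_{g,b}(u,z_1,z_2,\dots)=\bigl(\Sigma^bH_j(u)+\phi_{n_j}(z_j)\bigr)_{j},\qquad
B_{g,b}=\pi_{p-1}(\Fib\psi_{g,b}).
\end{gather*}
Both families depend on $m$ and $p$, but not on the number of components.

\emph{The multiplicities.} Let $\N$ be the set of positive integers and $e_1,\dots,e_r$ the standard basis of $\Z^r$. For $y=(y_1,\dots,y_r)$ put $|y|=a_1y_1+\dots+a_ry_r$. If $y$ is a nonzero vector of non-negative integers with sum $t$, its \emph{Witt number} is
\[
L(y)=\frac1t\sum_{i\mid\gcd(y_1,\dots,y_r)}\mu(i)\,\frac{(t/i)!}{(y_1/i)!\cdots(y_r/i)!},
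\]
where $\mu$ is the M\"obius function. For all other $y$ put $L(y)=0$. Let $\varepsilon(y)$ be $1$ for odd $|y|$ and $0$ for even $|y|$, and set
\begin{align*}
\nu(y)&=\sum_{k=1}^rL(y-e_k)-L(y)-L(y/2)-\varepsilon(y)L(y/3),\\
\kappa(y)&=L(y)-\sum_{k\in K}\sum_{j\ge1}L\bigl((y-e_k)/j\bigr).
\end{align*}

\begin{theorem}\label{main}
Let $r\ge2$ and $3\le p_1\le\dots\le p_r<m-2$. Then $\nu(y),\kappa(y)\ge0$ for all $y\in\N^r$, and
\begin{equation}\label{formula}
\EB(\lk)\cong\bigoplus_{y\in\N^r,\ |y|\le m-2}\Bigl(\pi_p(S^{|y|-a+1})^{\nu(y)}\oplus A_{|y|}^{\kappa(y)}\oplus\bigoplus_{k\in K}B_{|y|-a_k,\,a_k}^{L(y-e_k)}\Bigr).
\end{equation}
\end{theorem}

Together with Theorem~\ref{structure} and Lemma~\ref{low}, this covers all links of codimension $>2$. The rank formula of \cite{CFS} is its rational part; see Remark~\ref{rank}.

\subsection{Explicit formulae}\label{s-formulae}

Put $w_t=\frac1t\sum_{i\mid t}\mu(i)r^{t/i}$ for $t\in\N$, and $w_t=0$ for $t\notin\N$.

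\begin{corollary}\label{equal}
Let $3\le p<m-2$. Put $\nu_t=rw_{t-1}-w_t-w_{t/2}-\varepsilon_tw_{t/3}$, where $\varepsilon_t=1$ if $t>3$ and $ta$ is odd, and $\varepsilon_t=0$ otherwise. Then
\[
\EU(\sqcup_{k=1}^rS^p)\cong\bigoplus_{2\le t\le(m-2)/a}\Bigl(\pi_p(S^{(t-1)a+1})^{\nu_t}\oplus A_{ta}^{w_t}\Bigr).
\]
\end{corollary}

Let $V_{n,l}$ be the Stiefel manifold of $l$-frames in $\mathbb R^n$. To treat both families at once, write $\psi_{g,a}=\Omega\phi_{g+a}$ and $B_{g,a}=A_{g+a}$ for $g\ge1$.

\begin{lemma}\label{stiefel}
If $p\ge3$ and $g+b\le m-2\le 3g+b$, then $B_{g,b}\cong\pi_{m-2-g-b}(V_{g+b+2,\,b+1})$.
\end{lemma}

\begin{theorem}\label{range}
In Theorem~\ref{main} assume also that $m-2\le3(a_1+\dots+a_r)-2a_2$. Then $\EB(\lk)$ is the direct sum, over $y\in\N^r$ with $n=|y|\le m-2$, of the groups
\[
\pi_p(S^{n-a+1})^{\nu(y)}\oplus\pi_{m-2-n}(V_{n+2,\,a+1})^{\kappa(y)}\oplus\bigoplus_{k\in K}\pi_{m-2-n}(V_{n+2,\,a_k+1})^{L(y-e_k)}.
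\]
\end{theorem}

For $r=2$ the assumption reads $3p_1+p_2\le3m-6$. In the smaller range $2p_1+2p_2\le3m-6$ only $y=(1,1)$ contributes. There one recovers the formula of Haefliger \cite[Theorem~10.7]{Hae66C}, as extended by M.~Skopenkov \cite[Theorem~1.1]{Sko}. Complete computations outside the range of Theorem~\ref{range} are given in Section~\ref{s-examples}.

\subsection{Torsion}\label{s-torsion}

Problem~3.1 of \cite{CFS} asks for a bound on the primes that occur in the torsion. For Brunnian links the next result gives the exact threshold. We keep the codimensions fixed and let $p$, and hence $m$, vary.

\begin{theorem}\label{torsion}
Let $r\ge2$, let $\ell$ be an odd prime, and put $s=a_2+\dots+a_r$ and
\[
p(\ell)=\begin{cases}2\ell-2+s,&\text{if } s\ge2,\\ 2\ell,&\text{if } s=1<a,\\ 2\ell-2,&\text{if } s=a=1.\end{cases}
\]
Then $\EB(\lk)$ has no element of order $\ell$ for $p<p(\ell)$, and has one for $p=p(\ell)$.
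\end{theorem}

In particular, $\EU(\lk)$ has no $\ell$-torsion for odd primes $\ell>(m-1)/2$. The group $E^{2\ell+1}_{\mathrm U}(S^{2\ell-2}\sqcup S^{2\ell-2})$ shows that this bound is sharp.

\subsection{Plan of the paper and earlier work}

Section~\ref{s-fibre} contains all the geometry. Theorem~\ref{main} and Corollary~\ref{equal} are proved in Sections~\ref{s-basic}--\ref{s-mult}, and the other results in Sections~\ref{s-st} and~\ref{s-tor}. Section~\ref{s-last} gives examples and says what remains open.

Since \cite{CFS}, the rational theory has been extended to the higher homotopy groups of spaces of links \cite{ST,FTW} and related to Milnor invariants \cite{KKM}. The integral computations known to us assume dimension restrictions. Besides \cite{Hae66C,Sko}, there are those of Nezhinsky \cite{Ne} for Brunnian links and of Koytcheff \cite{Ko} for long links. We have not compared Theorem~\ref{range} with \cite{Ne} in detail, and the two may overlap. Individual summands were known in all dimensions, for instance $\pi_{p_1}(S^{m-p_2-1})$ for $r=2$ \cite[Theorem~10.1]{Hae66C}.

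The tools are classical. Lemma~\ref{fibre} is a space-level form of Haefliger's sequence; compare Habegger's homotopy-theoretic treatment \cite{Ha}. Lemma~\ref{BB} is a parametrized form of the Barcus--Barratt formula \cite{BB}. We also use Lazard elimination, a version of Schanuel's lemma, and the surjectivity argument of \cite[Claim~2.4]{CFS}. The new points are the choice of basic products in Lemma~\ref{basic}(d), which separates the Hopf invariant terms from each other, and the exchange of factors in Section~\ref{s-split}.

\section{Proofs}

\subsection{Links and a homotopy fibre}\label{s-fibre}

\begin{proof}[Proof of Lemma~\ref{low}]
The components $2,\dots,r$ of a Brunnian link form a trivial link, whose complement is simply connected. Every map of $S^{p_1}$ to this complement is homotopic to an embedding, unique up to isotopy. This is general position, except for $p_1=2$, $m=5$, where it follows from \cite{Hae61}. So the link is trivial if $p_1=1$. If $p_1=2$, it is determined by the linking numbers of the first component with the other components of dimension $m-3$. These numbers vanish for $r\ge3$ and are arbitrary for $r=2$.
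\end{proof}

From now on $p\ge3$, so $m\ge6$. Let $X=\bigvee_kS^{a_k+1}$, let $G$ be a topological group equivalent to $\Omega X$, and let $P_k\colon S^{a_k}\to G$ be adjoint to the inclusion of the $k$-th sphere. For maps into $G$, brackets denote Samelson products. Suspension coordinates are always added on the right. Since $p_k-2+a_k=m-4$, we have a map
\[
W\colon\prod_{k=1}^r\Omega^{p_k-2}G\to\Omega^{m-4}G,\qquad W(u_1,\dots,u_r)=[u_1,P_1]+\dots+[u_r,P_r].
\]
It is a loop map because all $p_k\ge3$. Put $\Gamma_k=\pi_{p_k}\Aut(S^{a_k+1})$, where $\Aut$ is the space of self-equivalences.

\begin{lemma}\label{fibre}
For $r\ge1$ we have $\pi_1\Fib W\cong\EU(\lk)\oplus\Gamma_1\oplus\dots\oplus\Gamma_r$.
\end{lemma}

We use the embedding theorem of Browder, Casson, Haefliger, Sullivan and Wall in the following form \cite[Theorem~11.3, its relative version, and Corollary~11.3.1]{Wall}. Let $P$ and $Q$ be compact simply connected PL manifolds with $\dim Q\ge6$ and $\dim Q-\dim P\ge3$, and fix a PL embedding $\partial P\to\partial Q$. Then every Poincar\'e embedding of $P$ in $Q$ extending the given one on the boundary is induced by a PL embedding extending it. Applied to $P\times I$ and $Q\times I$, this says that every equivalence between two induced Poincar\'e embeddings is realized by a concordance. For a link we apply the theorem to one component at a time.

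\begin{proof}[Proof of Lemma~\ref{fibre}]
\emph{Step 1: framed disc links.} The group $\EU$ is the group of PL links up to isotopy \cite[\S2.6]{Hae66C}, or equivalently up to concordance \cite{Hu}. Remove a ball that meets each component in a standard disc. As usual in codimension $>2$, this identifies $\EU$ with the group, under stacking, of concordance classes of PL embeddings $\sqcup_kD^{p_k}\to D^m$ that are standard on the boundary (cf.\ \cite[Lemma~3.7]{ST}).

By a \emph{framing} of such a link we mean a fibre homotopy trivialization of its normal spherical fibration, standard over the boundary. Let $\mathcal F$ be the group of framed links up to framed concordance. By Zeeman's theorem \cite{Ze}, each component is unknotted relative to the boundary, and so is each self-concordance of a standard disc. Hence each component has a canonical framing, compatible with concordance and stacking. Any other framing of the $k$-th component differs from it by a unique element of $\Gamma_k$. Thus $\mathcal F\cong\EU\oplus\bigoplus_k\Gamma_k$.

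\emph{Step 2: retractions.} Write the standard link as the product of $I$ with the standard link $\sqcup_kD^{p_k-1}\subset D^{m-1}$, and let $C$ be the exterior of the latter. Then
\[
\partial C\cong\#_k\,(S^{p_k-1}\times S^{a_k+1}).
\]
The meridians, joined by arcs, form a subspace of $\partial C$ which we identify with $X$. Fix a deformation retraction $\rho\colon C\to X$. Put $N=\partial(I\times C)$ and regard $X$ as $0\times X\subset N$.

By the embedding theorem, $\mathcal F$ is the set of classes of Poincar\'e embeddings that are standard on the boundary and have trivialized normal fibrations. Such an embedding amounts to a space $C'$ with a map $N\to C'$, up to homotopy equivalence under $N$, subject to two conditions:
\begin{itemize}
\item[(i)] the union of $C'$ with the tubes $D^{p_k}\times D^{a_k+2}$ is contractible;
\item[(ii)] $(C',N)$ is a Poincar\'e pair.
\end{itemize}
Up to homotopy, the tubes are cells of dimension $\ge3$ attached along the meridians. So by the theorems of van Kampen and Whitehead, (i) holds if and only if $X\to C'$ is a homotopy equivalence.

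Condition (i) implies (ii). Indeed, let $Q$ be the union of the tubes with the closure of $S^m\setminus D^m$. This is a manifold with boundary $N$, and (i) gives $C'\cup_NQ\simeq S^m$. Cap product maps the cohomology sequence of $(C'\cup_NQ,Q)$ to the homology sequence of $(C'\cup_NQ,C')$. Duality for $S^m$ and for $(Q,N)$, with the five lemma, gives duality for the simply connected $(C',N)$.

So $\mathcal F$ is the set of retractions $N\to X$ up to homotopy relative to $X$.

\emph{Step 3: loops of retractions.} The subspace $\partial I\times C\cup I\times X$ of $N$ deformation retracts to $X$. We may therefore require all retractions and homotopies to be given by $\rho$ on this subspace. Such a retraction is the same as a loop, based at $\rho|_{\partial C}$, in the space $\mathcal R$ of retractions $\partial C\to X$. Stacking corresponds to concatenation, so $\mathcal F\cong\pi_1\mathcal R$ as groups.

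The manifold $\partial C$ is obtained from $X\vee\bigvee_kS^{p_k-1}$ by attaching an $(m-2)$-cell. The attaching map is the sum, with signs, of the Whitehead products of $S^{p_k-1}$ with $S^{a_k+1}$. Hence $\mathcal R$ is the homotopy fibre of the map $\prod_k\Omega^{p_k-1}X\to\Omega^{m-3}X$ given by composition with the attaching map. Whitehead products are adjoint to Samelson products up to sign. So this map is homotopic to $W$ after inverting some of the factors. Finally, $\Fib W$ is a loop space, so the choice of base point does not affect its fundamental group.
\end{proof}

\subsection{Basic products}\label{s-basic}

Let $\cL$ be the free graded ring on symbols $P_k$ of degrees $a_k$, with product $[\ ,\ ]$ subject only to the relations
\[
[u,v]=-(-1)^{|u||v|}[v,u],\qquad [[u,v],z]=[u,[v,z]]-(-1)^{|u||v|}[v,[u,z]].
\]
Samelson products satisfy these relations \cite[Ch.~X]{Wh}, so $\cL$ maps to $\pi_*G$. We use the same letter for an element and its image.

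Let $\cL_y$ be the span of the monomials of multidegree $y$; they have degree $|y|$. The \emph{support} of such a monomial is $\{k:y_k>0\}$. Write $(\ad c)z=[c,z]$. For $c$ of degree $g$, let $\hat c\colon\Omega S^{g+1}\to G$ be the multiplicative extension of $c$.

Applying the second relation repeatedly, as in \cite[Claim~2.4]{CFS}, we get
\begin{equation}\label{root}
\cL_y=\sum_{k}[\cL_{y-e_k},P_k]\qquad\text{if } y_1+\dots+y_r\ge2.
\end{equation}
If $|c|$ is even, then $[[c,c],z]=0$ for all $z$. If $|c|$ is odd, then $[[c,c],z]=2(\ad c)^2z$, whence $[[c,[c,c]],z]=0$. So the subring generated by $c$ is spanned by $c$, $[c,c]$ and, for odd $|c|$, $[c,[c,c]]$.

\begin{lemma}\label{basic}
There is a finite family of monomials of degree $\le m-2$, called \emph{basic}, with the following properties.
\begin{itemize}
\item[\textup{(a)}] For $|y|\le m-2$ it has $L(y)$ members of multidegree $y$.
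\item[\textup{(b)}] The product of the maps $\hat c$ is a map $\prod_c\Omega S^{|c|+1}\to G$ inducing isomorphisms on $\pi_i$ for $i\le m-2$.
\item[\textup{(c)}] In degrees $\le m-2$ the group $\cL$ is spanned by the elements $c$, $[c,c]$ and, for odd $|c|$, $[c,[c,c]]$, where $c$ is basic.
\item[\textup{(d)}] Suppose that $c$ is basic and contains $P_i$, that $k>i$, and that $j\ge1$. Then $(\ad c)^jP_k$ is basic, provided its degree is $\le m-2$. Different triples $(c,k,j)$ give different members of the family.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $\cZ_0=\{P_1,\dots,P_r\}$. Given a nonempty family $\cZ_t$, take the least $i$ such that $P_i$ occurs in one of its members. Choose such a member $c$ and declare it basic. Let $\cZ_{t+1}$ consist of those monomials $(\ad c)^jz$, with $z\in\cZ_t\setminus\{c\}$ and $j\ge0$, that have degree $\le m-2$. Each step removes one member and adds only members of larger degree. So the process ends, and every member of every $\cZ_t$ is eventually declared basic.

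(a) Write $\cZ_t(x)$ for the generating polynomial of the multidegrees in $\cZ_t$, and $x^c$ for the term given by $c$. Modulo terms of degree $>m-2$ we have $1-\cZ_t(x)=(1-x^c)(1-\cZ_{t+1}(x))$. Hence $1-x_1-\dots-x_r=\prod_c(1-x^c)$ in this range. Taking logarithms and applying M\"obius inversion gives Witt's formula.

(b) The inductive step of the Hilton--Milnor theorem \cite[Ch.~XI]{Wh} states that $\hat c$ and the Samelson products $(\ad c)^jz$ give a homotopy equivalence
\[
\Omega S^{|c|+1}\times\Omega\bigvee_{z\in\cZ_t\setminus\{c\},\ j\ge0}S^{j|c|+|z|+1}\longrightarrow\Omega\bigvee_{z\in\cZ_t}S^{|z|+1}.
\]
Spheres of dimension $>m-1$ do not affect the groups $\pi_i$, $i\le m-2$, of these loop spaces.

(c) The subring generated by all the $(\ad c)^jz$ is stable under the derivation $\ad c$. So its sum with the subring generated by $c$ is the subring generated by $\cZ_t$. Now use induction on $t$.

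(d) The monomial $P_k$ can be chosen only when no letter $P_i$ with $i<k$ is left, and such letters never reappear. So $P_k$ still belongs to $\cZ_t$ at the step where $c$ is chosen. The monomials $(\ad c)^jP_k$ are then distinct new members of $\cZ_{t+1}$.
\end{proof}

\subsection{Splitting the fibre}\label{s-split}

By the five lemma, $\pi_1\Fib f$ does not change if the source and the target of $f$ are replaced by their second Postnikov stages. \emph{In this subsection we make this replacement in the sources and targets of all maps between iterated loop spaces}, keeping the notation. It preserves finite products and H-structures. For $n>m-2$ the spaces $\Omega^{m-4}S^n$, $\Omega^{m-3}S^{n+1}$ and $\Omega^{p_k-1}S^{n-a_k+1}$ become contractible. So terms of degree $>m-2$ can be ignored, and all sums and products below are finite.

For homogeneous $c\in\cL$ of degree $g$, let $W_{c,k}$ be the composite
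\[
\Omega^{p_k-1}S^{g+1}\xrightarrow{\ \hat c\ }\Omega^{p_k-2}G\xrightarrow{\ [\,\cdot\,,P_k]\ }\Omega^{m-4}G.
\]

\begin{lemma}\label{BB}
The map $W_{c,k}$ is homotopic to $u\mapsto\sum_{j\ge1}\bigl((\ad c)^jP_k\bigr)\circ\Sigma^{a_k-1}H_j(u)$.
\end{lemma}

\begin{proof}
Put $J=\Omega S^{g+1}$ and $b=a_k\ge1$. Let $\bar H_j\colon\Sigma J\to S^{jg+1}$ be adjoint to $H_j$. It suffices to show that the maps
\[
[\hat c,P_k]\quad\text{and}\quad\sum_j\bigl((\ad c)^jP_k\bigr)\circ\Sigma^{b-1}\bar H_j
\]
from $J\wedge S^b$ to $G$ are homotopic on a large skeleton.

Let $\sigma_i\colon(S^g)^i\to J$ be the product of $i$ copies of the inclusion $S^g\to J$. For $I\subset\{1,\dots,i\}$, let $\pi_I\colon(S^g)^i\to S^{|I|g}$ be the projection to the smash product of the factors in $I$. We use two standard facts \cite{Ja55}, \cite[Ch.~VII]{Wh}. First, the map $\bigvee_i\Sigma(S^g)^i\to\Sigma J$ has a homotopy section. Second, $\bar H_j\circ\Sigma\sigma_i$ is the sum of the maps $\Sigma\pi_I$ with $|I|=j$, in lexicographic order. By the first fact it is enough to compare our two maps after composing with $\sigma_i\wedge1$.

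The group $[(S^g)^i\wedge S^b,G]$ embeds in the abelian group $[(S^g)^i_+\wedge S^b,G]$. The group $[(S^g)^i,G]$ acts on the latter by conjugation. Let $c_t$ be the composite of the $t$-th projection with $c$. Then $\hat c\circ\sigma_i=c_1\cdots c_i$, and $c_t$ acts as $1+\ad c_t$. Therefore
\[
[c_1\cdots c_i,P_k]=(1+\ad c_1)\cdots(1+\ad c_i)P_k-P_k=\sum_{I\ne\emptyset}\bigl((\ad c)^{|I|}P_k\bigr)\circ(\pi_I\wedge1).
\]
By the second fact, this is what the other map gives.
\end{proof}

\emph{Separating the supports.} Since $G$ is an H-space, a composite $\lambda\circ v$ with $\lambda\in\pi_nG$ is additive in $\lambda$. By Lemma~\ref{basic}(b), $W$ is the map
\[
\sum_{c,k} W_{c,k}\colon\ \prod_{c,k}\Omega^{p_k-1}S^{|c|+1}\longrightarrow\prod_c\Omega^{m-3}S^{|c|+1},
\]
where $c$ runs over the basic monomials. Define the support of the pair $(c,k)$ to be that of $[c,P_k]$. By Lemmas~\ref{BB} and~\ref{basic}(c), the factor $(c,k)$ is mapped into the product of the target factors with the same support. Hence $W=\prod_SW_S$, where $S$ runs over the nonempty subsets of $\{1,\dots,r\}$.

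The map $W_{\{k\}}$ is the map $W$ of a one-component link, so $\pi_1\Fib W_{\{k\}}\cong\Gamma_k$ by Lemma~\ref{fibre}. Direct summands of finitely generated abelian groups can be cancelled. So Lemma~\ref{fibre} and Theorem~\ref{structure} give
\begin{equation}\label{supports}
\bigoplus_{|S|\ge2}\pi_1\Fib W_S\cong\bigoplus_{|S|\ge2}\EB(\sqcup_{k\in S}S^{p_k}).
\end{equation}
We shall show that $\pi_1\Fib W_S$ is the right-hand side of \eqref{formula} for the components in $S$. Then \eqref{formula} follows from \eqref{supports} by induction on $r$ and cancellation. We write out the case $S=\{1,\dots,r\}$. For another $S$ the argument is the same, with $\min S$ in the role of the index $1$.

\emph{A second map to the same target.} Let $T$ be the target of $W_S$. Write
\[
W_S=f+f_1\colon U\times U_1\to T,
\]
where $U$ collects the factors $(c,k)$ with $k\in K$ and $U_1$ collects those with $k\notin K$. Put $R_n=\Omega^{p-1}S^{n-a+1}$. For $\lambda\in\cL_y$ with $y\in\N^r$, define
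\[
\theta_\lambda\colon R_{|y|}\to T\subset\Omega^{m-4}G,\qquad\theta_\lambda(z)=\lambda\circ\Sigma^{a-1}z.
\]
This is an H-map, and it is additive in $\lambda$. For $j\ge2$ the map $H_j$ vanishes on suspensions. So Lemma~\ref{BB} gives, for any homogeneous $c$ such that $[c,P_k]$ has support $S$,
\begin{align}
W_{c,k}\circ\Sigma^{a-a_k}&\simeq\theta_{[c,P_k]}&&\text{if }k\in K,\label{inK}\\
W_{c,k}&\simeq\theta_{[c,P_k]}+\sum_{j\ge2}\theta_{(\ad c)^jP_k}\circ H_j&&\text{if }k\notin K.\label{notinK}
\end{align}

If $(c,k)$ is a factor of $U$, then $c$ contains $P_1$, because $1\notin K$. So by Lemma~\ref{basic}(d) the monomials $(\ad c)^jP_k$ are basic, and they are distinct for distinct $(c,k,j)$. Let $\Lambda$ be the following family. For each basic $c$ with support $S$ take $c$, $[c,c]$ and, if $|c|$ is odd, $[c,[c,c]]$. Then omit the monomials $[c,P_k]$, where $(c,k)$ is a factor of $U$. Put
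\[
U_2=\prod_{\lambda\in\Lambda}R_{|\lambda|},\qquad f_2=\sum_{\lambda\in\Lambda}\theta_\lambda\colon U_2\to T.
\]

\begin{claim}\label{lift}
Up to homotopy, $f_1$ lifts through $f+f_2$, and $f_2$ lifts through $f+f_1$.
\end{claim}

\begin{proof}
The maps that lift through a given H-map are closed under sums, inverses and precomposition. By \eqref{notinK} it therefore suffices to lift every $\theta_\lambda$ through both maps.

By Lemma~\ref{basic}(c), $\lambda$ is an integer combination of members of $\Lambda$ and of omitted monomials $[c,P_k]$. For the former, $\theta$ is a component of $f_2$. For the latter, it lifts through $f$ by \eqref{inK}. So $\theta_\lambda$ lifts through $f+f_2$.

Next we lift $\theta_\lambda$ through $W$, by downward induction on the degree of $\lambda$. In degrees $>m-2$ there is nothing to prove. By \eqref{root} we may assume that $\lambda=[c,P_k]$, with $c$ homogeneous but not necessarily basic. The map $W_{c,k}$ lifts through $W$ by its definition. If $k\in K$, we are done by \eqref{inK}. If $k\notin K$, we use \eqref{notinK}, whose terms with $j\ge2$ lift by the inductive hypothesis. Since $W$ is a product of maps and $\theta_\lambda$ lands in the factor $T$, projecting the lift to $U\times U_1$ gives a lift through $W_S=f+f_1$.
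\end{proof}

\begin{claim}\label{schanuel}
$\Fib(f+f_1)\times U_2\simeq\Fib(f+f_2)\times U_1$.
\end{claim}

\begin{proof}
All the spaces $U,U_1,U_2,T$ are homotopy commutative loop spaces, and $f,f_1,f_2$ are H-maps. Choose $h\colon U_2\to U\times U_1$ with $f_2\simeq(f+f_1)\circ h$. The shear $(v,z)\mapsto(v+h(z),z)$ is a self-equivalence of $(U\times U_1)\times U_2$. Followed by the projection to $U\times U_1$ and by $f+f_1$, it gives $f+f_1+f_2$. Thus $\Fib(f+f_1+f_2)\simeq\Fib(f+f_1)\times U_2$. Now exchange the indices $1$ and $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c$ be basic with support $S$. The maps $\theta_c$, $\theta_{[c,c]}$ and $\theta_{[c,[c,c]]}$ land in the factor $\Omega^{m-3}S^{|c|+1}$ of $T$ indexed by $c$. They are the components of $\Omega^{p-1}\phi_{|c|}$, up to signs which we remove by inverting factors of $U_2$. By Lemma~\ref{BB}, a factor $(c,k)$ of $U$ is mapped by $\Sigma^{a_k}H_j$ to the factor of $T$ indexed by $(\ad c)^jP_k$, and trivially to all other factors.

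These sets of target factors are disjoint for different $(c,k)$. Hence $f+f_2$ is the product of the following maps:
\begin{itemize}
\item one copy of $\Omega^{p-2}\psi_{|c|,a_k}$ for each factor $(c,k)$ of $U$;
\item one copy of $\Omega^{p-1}\phi_{|c|}$ for each basic $c$ with support $S$ that is not one of the monomials $(\ad c')^jP_k$ arising from a factor $(c',k)$ of $U$.
\end{itemize}
By Lemma~\ref{basic}(a), the second list has $\kappa(y)$ entries of multidegree $y$. In particular $\kappa(y)\ge0$; here $m$ can be taken as large as we like, since $\kappa$ depends only on $K$. We obtain
\[
\pi_1\Fib(f+f_2)\cong\bigoplus_y\Bigl(A_{|y|}^{\kappa(y)}\oplus\bigoplus_{k\in K}B_{|y|-a_k,\,a_k}^{L(y-e_k)}\Bigr).
\]
In multidegree $y$, the spaces $U_1$ and $U_2$ are products of copies of $R_{|y|}$. The numbers of copies are, respectively,
\[
\sum_{k\notin K}L(y-e_k)\qquad\text{and}\qquad L(y)-\sum_{k\in K}L(y-e_k)+L(y/2)+\varepsilon(y)L(y/3).
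\]
Their difference is $\nu(y)$, which is non-negative by Lemma~\ref{positive} below. Also $\pi_1R_{|y|}=\pi_p(S^{|y|-a+1})$. Take fundamental groups in Claim~\ref{schanuel} and cancel $\pi_1U_2$. This identifies $\pi_1\Fib W_S$ with the right-hand side of \eqref{formula}, as required.
\end{proof}

\begin{remark}\label{rank}
The rational homotopy groups of a sphere are generated by $\iota$ and $[\iota,\iota]$, so $\phi_n$ and $\psi_{g,b}$ are onto on rational homotopy groups. By Claim~\ref{lift}, $W_S$ is then onto on rational $\pi_1$ and $\pi_2$. So the rank of \eqref{formula} is the rank of $\pi_1(U\times U_1)$ minus the rank of $\pi_1T$. This is the difference evaluated in \cite[Theorem~1.9]{CFS}.
\end{remark}

\subsection{The multiplicities}\label{s-mult}

\begin{lemma}\label{positive}
If $r\ge2$ and $y\in\N^r$, then $\nu(y)\ge0$.
\end{lemma}

\begin{proof}
Put $D(y)=\sum_kL(y-e_k)-L(y)$; this does not depend on the $a_k$. If $|y|$ is odd, then $L(y/2)=0$. So it suffices to show that $D(y)\ge L(y/2)$ and $D(y)\ge L(y/3)$.

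\emph{The first inequality} (cf.\ \cite{Le}). Apply Lemma~\ref{basic} with all $a_k=4$ and with $m$ large. On a sphere $S^{4i+1}$, $i\ge1$, the class $[\iota,\iota]$ has order $2$ \cite{Ad}. So by parts (a) and (b), the image of $\cL_y$ in $\pi_*G$ contains $\Z^{L(y)}\oplus(\Z/2)^{L(y/2)}$. On the other hand, $[[c,c],P_k]=0$ for all homogeneous $c$, since all degrees are even. By \eqref{root} and part (c), $\cL_y$ is thus generated by the $\sum_kL(y-e_k)$ elements $[c,P_k]$ with $c$ basic. Comparing numbers of generators gives the inequality.

\emph{The second inequality.} We may assume that $y=3x$ with $x\in\N^r$. Put $t=y_1+\dots+y_r$. If $t\le9$, then up to order $y$ is $(3,3)$, $(3,6)$ or $(3,3,3)$. The pair $(D(y),L(x))$ is then $(1,1)$, $(1,1)$ or $(24,2)$. So let $t\ge12$.

Let $M(z)$ be the multinomial coefficient counting the words of multidegree $z$. Clearly $M(jz)\ge M(z)^j$. Moreover, if $z$ has sum $n$ and at least two nonzero entries, then
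\begin{equation}\label{multi}
M(jz)\ge\binom{jn-1}{j-1}M(z).
\end{equation}
Indeed, the sequence $\gamma(i)=(ji)!/i!$ is logarithmically convex with $\gamma(0)=1$. Hence $M(jz)/M(z)=\gamma(n)/\prod_i\gamma(z_i)\ge\gamma(n)/(\gamma(1)\gamma(n-1))$, which is \eqref{multi}.

Recall that $nL(z)$ counts the words of multidegree $z$ that are not proper powers. Therefore
\[
L(x)\le\frac{3M(x)}t,\qquad L(y)\le\frac{M(y)}t-\frac{L(x)}3,\qquad(t-1)\sum_kL(y-e_k)\ge M(y)-\sum_jM(z).
\]
The last sum is over the primes $j$ for which $y-e_k=jz$ with some $k$ and some integer vector $z$. Each such $j$ determines $k$ and $z$, and $j\ne3$. Since $M(y)=tM(jz)/y_k$, we get
\[
\frac{t(t-1)}{M(y)}\bigl(D(y)-L(x)\bigr)\ge1-\frac{2(t-1)M(x)}{M(3x)}-\sum_j\frac{y_kM(z)}{M(jz)}.
\]
By \eqref{multi}, the first subtracted term is at most $4/(t-2)\le4/10$. In the sum we have $z_k\ge1$ and $z_i\ge3$ for $i\ne k$. So the $j$-th term is at most $(jz_k+1)\big/\binom{z_k+3}3^{j-1}$, which decreases with $z_k$. The terms with $j\ge5$ thus add up to at most $\sum_{j\ge5}(j+1)4^{1-j}<1/10$.

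For $j=2$ there are two cases. If $y_k=3$, the term is at most $3/(t-2)\le3/10$ by \eqref{multi}. Otherwise $y_k\ge9$, so $z_k\ge4$ and the term is at most $9/35<3/10$. Hence $D(y)>L(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equal}]
Here $K=\emptyset$ and $\kappa(y)=L(y)$. By Theorem~\ref{structure} we must add up \eqref{formula} over all non-negative vectors $y$ with at least two nonzero entries. The sum of $L(y)$ over all non-negative $y$ with sum $t$ is $w_t$. For $t\ge2$ the excluded vectors $te_k$ have $L(te_k)=0$. They also have $\nu(te_k)=0$, except that $\nu(3e_k)=-1$ when $a$ is odd. This exception accounts for the condition $t>3$ in $\varepsilon_t$.
\end{proof}

\subsection{Stiefel manifolds}\label{s-st}

\begin{proof}[Proof of Lemma~\ref{stiefel}]
Put $n=g+b$. Then $n>a$ and $p\le3g+b-a$. If $b<a$ and $j\ge2$, it follows that $p\le2(n_j-a)$. By Freudenthal's theorem $\Fib\phi_{n_j}$ is then $p$-connected. So the coordinates $j\ge2$ can be deleted from $\psi_{g,b}$ without changing $B_{g,b}$. Since $m-1\le3n$, the factor $S^{3n-a+1}$ is $(p+1)$-connected and can be deleted too.

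Let $F$ be the homotopy fibre of $S^{n+1}\to\Omega S^{n+2}$. By James's cell structure on $\Omega S^{n+2}$ and the Blakers--Massey theorem, $[\iota,\iota]$ lifts to a $3n$-connected map $S^{2n+1}\to F$. We have $p+a<3n$ and $p\le4n-2a$. So the adjoint $S^{2n-a+1}\to\Omega^aF$ is bijective on $\pi_p$ and onto on $\pi_{p+1}$. Thus $B_{g,b}$ is $\pi_{p-1}$ of the fibre of the sum map
\[
\Omega^{a-b+1}S^{g+1}\times\Omega^{a+1}F\to\Omega^{a+1}S^{n+1}.
\]
This fibre is the homotopy pullback of the two summands, up to a sign. So it is the fibre of $\Sigma^{b+1}\colon\Omega^{a-b+1}S^{g+1}\to\Omega^{a+2}S^{n+2}$. Therefore
\[
B_{g,b}\cong\pi_{m-1-b}(\Omega^{b+1}S^{n+2},S^{g+1}).
\]
James \cite{Ja54} proved that $\pi_{i+q}(\Omega^lS^{q+l},S^q)\cong\pi_i(V_{q+l,l})$ for $i\le2q-2$. Take $q=g+1$, $l=b+1$ and $i=m-2-n\le2g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
We must check that $m-2\le3|y|-2b$ for each summand $B_{|y|-b,\,b}$ of \eqref{formula}. Since $|y|\ge a_1+\dots+a_r$, this is clear when $b\le a_2$. The remaining case is $b=a>a_2$, where $K=\{2,\dots,r\}$. If $y_1=1$, then Witt's formula gives $L(y)=\sum_{k\ge2}L(y-e_k)$, so $\kappa(y)=0$ and the summand is absent. If $y_1\ge2$, then $3|y|-2a>3(a_1+\dots+a_r)$.
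\end{proof}

\subsection{The first odd torsion}\label{s-tor}

\begin{proof}[Proof of Theorem~\ref{torsion}]
By Lemma~\ref{low} we may assume that $p\ge3$. Localize all groups at $\ell$, and call $i$ the \emph{stem} of $\pi_{q+i}(S^q)$. We use Serre's results \cite{Se}. For $q\ge3$, the groups of $S^q$ in stems $\le2\ell-2$ are generated by $\iota$, by $[\iota,\iota]$ for even $q$, and by a class $\alpha_1$ in stem $2\ell-3$. The first two have infinite order. The last has order $\ell$ and is compatible with suspension. The first torsion of $S^2$ is $\pi_{2\ell}(S^2)=\Z/\ell$.

Consider a summand $B_{g,b}$ with $b\le a$, and put $i=m-3-g-b$. We claim that it is torsion free if $i\le2\ell-5$, and also if $g\ge2$ and $i\le2\ell-3$. Let $U$ and $T$ now denote the source and the target of $\psi_{g,b}$. We have an exact sequence
\[
\pi_pU\to\pi_pT\to B_{g,b}\to\pi_{p-1}U\to\pi_{p-1}T.
\]
In $\pi_pT$, the coordinate $j=1$ has stem $i+1$ and the others have stems $\le i-1$. The classes $\iota$ and $\alpha_1$ in the first coordinate come from $S^{g+1}$. All the other generators come from the factors $Y'_{n_1}$ and $Y_{n_j}$. So the first map is onto.

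In $\pi_{p-1}U$, the factor $S^{g+1}$ has stem $i$ and the others have stems $\le i-2$. So the only possible torsion is generated by $\alpha_1$ on $S^{g+1}$, and this injects into $\pi_{p-1}T$. The claim follows.

Now let $p<p(\ell)$. The spheres in the first terms of \eqref{formula} have dimension at least $s+1$, so these terms are torsion free. The other summands have $i\le p-1-s$ and $g\ge s$. The claim applies at once if $s\ge2$ or $s=a=1$. If $s=1<a$, then $i\le2\ell-3$. In this case also $g\ge a\ge2$, because $\kappa(y)=0$ for $y_1=1$, as in the previous proof. So the claim applies again.

Finally let $p=p(\ell)$. We have $\nu(1,\dots,1)=(r-2)!$, so $\pi_p(S^{s+1})$ is a summand. It contains $\Z/\ell$ unless $s=a=1$. In that case $\kappa(1,1)=1$, and $A_2$ contains the cokernel of $\pi_{2\ell-1}(S^2\times S^4)\to\pi_{2\ell}(S^3)$. The source of this map is $0$ and its target is $\Z/\ell$.
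\end{proof}

\section{Applications and related problems}\label{s-last}

\subsection{Two computations in codimension three}\label{s-examples}

It is shown in \cite{CFS} that $E^7_{\mathrm U}(S^4\sqcup S^4)$ has $3$-torsion and that $E^8_{\mathrm U}(\sqcup_{k=1}^rS^5)$ is finite only for $r\le2$. We can now give both groups for every $r$.

\begin{corollary}
There are isomorphisms
\begin{align*}
E^7_{\mathrm U}(\sqcup_{k=1}^rS^4)&\cong\Z^{r^2(r^2-1)/12}\oplus(\Z/2)^{\binom{r+1}3}\oplus(\Z/6)^{\binom r2},\\
E^8_{\mathrm U}(\sqcup_{k=1}^rS^5)&\cong\Z^{r(r^2-1)(r^2-4)/20}\oplus(\Z/2)^{r(r-1)(r+3)(r+4)/12}.
\end{align*}
\end{corollary}

\begin{proof}
Apply Corollary~\ref{equal} with $a=1$. We have $w_2=\binom r2$, $w_3=(r^3-r)/3$ and
\[
\nu_2=\binom r2,\quad\nu_3=\binom r3,\quad\nu_4=\frac{r^2(r^2-1)}{12}-\binom r2,\quad\nu_5=\frac{r(r^2-1)(r^2-4)}{20}.
\]
For $t\ge3$, Lemma~\ref{stiefel} gives $A_t=\pi_{m-2-t}(V_{t+2,2})$. This is zero except for $m=8$, $t=3$, when it is $\Z/2$.

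Since $[\iota,\iota]=0$ on $S^3$, we have $A_2=\pi_p(S^4)\oplus\pi_{p+1}(\Omega S^3,S^2)$. The suspension $\pi_i(S^2)\to\pi_{i+1}(S^3)$ is bijective for $i=4$, is the inclusion $\Z/2\to\Z/12$ for $i=5$, and is the zero map to $\Z/2$ for $i=6$ \cite{To}. So $A_2=\Z\oplus\Z/6$ for $p=4$ and $A_2=(\Z/2)^2$ for $p=5$. It remains to substitute $\pi_p(S^t)=\Z/2$ for $2\le t<p\le5$ and add up.
\end{proof}

\subsection{Open problems}

Theorem~\ref{main} reduces the classification of links to the groups $A_n$ and $B_{g,b}$, but outside the range of Lemma~\ref{stiefel} it does not evaluate them. What remains is a problem about suspension, Hopf invariants and Whitehead products on single spheres, in which the number of components plays no role. We have also not studied the torsion of the knot groups, which is the remaining part of \cite[Problem~3.1]{CFS}. Finally, the isomorphism \eqref{formula} is obtained by cancellation and is not canonical.

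\begin{problem}
Construct explicit links representing the summands of \eqref{formula}, and describe in these terms the effect of permuting or joining components.
\end{problem}

\end{document}
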